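# Sharp bounds on first-reaction times to convex partially reactive targets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study diffusion in a bounded domain towards a small partially reactive target in dimension $d\ge3$. Chaigneau and Grebenkov proposed an approximation for the principal eigenvalue of this problem, in which the target enters through its surface area and its trapping length $L$, the ratio of surface area to harmonic capacity. We replace it by a proved two-sided estimate. For every convex target and every reactivity, their formula gives the correct leading order once $L$ is replaced by an effective length between $L$ and $2(d-1)L/d$. Both ends of this interval are optimal, and a volume correction makes the upper bound exact for balls. In three dimensions, the original formula therefore overestimates the reaction rate of a small convex target by at most one third. The proof combines the inverse mean curvature flow with Minkowski's inequality, and the remainder is uniform in shape and reactivity. For three-dimensional ellipsoids the error is at most one eighth. For rough star-shaped targets it can be arbitrarily large.

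## I. INTRODUCTION

A diffusion-controlled reaction involves two steps: a particle has to reach a target, and then has to react on it [1]. For a spherical target, Collins and Kimball showed that the resistances of these steps add up exactly [2]. Since enzymes, receptors and catalytic grains are rarely spherical, it is important to know how much of this rule survives for other shapes.

Small targets are commonly treated by asymptotic methods. To leading order, the principal eigenvalue is proportional to a capacity of the target, and the next term involves the Neumann Green's function of the confining domain [3–6]. For a partially reactive target, this capacity depends on the reactivity and is not explicit. Chaigneau and Grebenkov [7] proposed a Collins–Kimball formula for arbitrary shapes and checked it numerically for spheroids. Their derivation treats the harmonic measure on the target as uniform. They left open both a rigorous justification and the accuracy of the formula for irregular targets.

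Later works analyzed the reactive capacity through Steklov expansions for spheroids [8] and flat patches [9,10], and used it in asymptotic theories for boundary patches and thin filaments [9,11,12]. For a disk, the Collins–Kimball (or sigmoidal) formula was found to be accurate within 4% [9]. The closest result to ours is due to Grebenkov and Maurette [10]. They showed that the formula is an upper bound for any flat patch in three dimensions. They also bounded its relative error by a constant $\mathcal E_{\max}$, which is related to the constant-flux approximation [13] and has to be computed for each patch. We are not aware of an earlier error bound that is independent of the shape.

In this paper, we obtain such a bound for all convex targets, solid or flat, in any dimension $d\ge3$. In particular, the supremum of $\mathcal E_{\max}$ over convex patches is exactly $1/3$. Our tool is the inverse mean curvature flow, which was used to estimate capacities by Bray and Miao [14] and by Xiao [15]. In the plane, Ref. [16] uses both a test function and a divergence-free field built from this flow. The new step here is to compare the energies of these two objects through Minkowski's quadratic inequality, which produces the optimal constant.

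Section II states and derives the bounds. Section III examines thin cones, ellipsoids and rough targets. Section IV discusses the results and what remains open. Two technical proofs are given in the Appendices.

## II. MAIN RESULTS

Let $W\subset\mathbb R^d$, $d\ge3$, be a bounded connected container with a smooth reflecting boundary. It contains a compact target $K$ with volume $|K|$ and surface $\Gamma$. A particle diffuses in $\Omega=W\setminus K$ with diffusion coefficient $D$ and reacts on $\Gamma$ with reactivity $\kappa=qD$. We denote by $\lambda_1^{(q)}$ the smallest eigenvalue of the problem

$$-\Delta u=\lambda u\ \text{ in }\Omega,\qquad (\partial_n+q)u|_\Gamma=0,\qquad \partial_nu|_{\partial W}=0, \tag{1}$$

where the normal $n$ points out of $\Omega$. We denote by $T_q$ the mean first-reaction time for a uniformly distributed starting point.

The approximation of Ref. [7] reads

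$$\lambda_1^{(q)}\approx\lambda_{\rm app}=\frac{C_q^{\rm app}}{|\Omega|},\qquad C_q^{\rm app}=\frac{q|\Gamma|}{1+qL},\qquad L=\frac{|\Gamma|}{C}, \tag{2}$$

where $C$ is the harmonic capacity of the target. We write the true reactive capacity $C_q$, defined in Sec. II A, in the same form:

$$C_q=\frac{q|\Gamma|}{1+qL_q}. \tag{3}$$

This defines the *effective trapping length* $L_q$.

**Result 1.** *For every convex target and every $0<q<\infty$,*

$$\boxed{\;L\;\le\; L_q\;\le\; L_+:=\frac{2(d-1)}{d}\,L-\frac{|K|}{|\Gamma|}\;} \tag{4}$$

*For a solid target, each inequality is an equality if and only if the target is a ball. In every dimension, the supremum of $L_q/L$ over convex targets and reactivities equals $2(d-1)/d$.*

Flat convex targets of dimension $d-1$ are included in Eq. (4). For them, $|K|=0$ and integrals over $\Gamma$ count both faces.

To pass to the eigenvalue, we fix the container and an origin inside it. Let $\sigma_d$ be the area of the unit sphere in $\mathbb R^d$, and let $\Phi(x)=|x|^{2-d}/[(d-2)\sigma_d]$. The Neumann Green's function $G=\Phi+h$ is defined by

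$$\Delta G=\frac1{|W|}-\delta,\qquad \partial_nG|_{\partial W}=0,\qquad \int_WG=0,$$

and $R_N=h(0)$ is its regular part at the origin. We call a target *star-shaped* if $K=\{r\theta:0\le r\le\rho(\theta)\}$ for a positive Lipschitz function $\rho$ on the unit sphere. Any convex body with the origin in its interior is of this form.

**Result 2.** *There are constants $b_0,c>0$, depending only on the container and the origin, such that for every star-shaped target with $\rho\le b\le b_0$ and every $0<q\le\infty$,*

$$\left|\frac1{|\Omega|\lambda_1^{(q)}}-\frac1{C_q}-R_N\right|\le cb,\qquad \left|\frac{DT_q}{|\Omega|}-\frac1{C_q}-R_N\right|\le cb. \tag{5}$$

The form of this expansion is familiar from Refs. [3–6]. What we need, and prove in Appendix A, is a remainder that does not deteriorate when the target becomes thin or rough.

### A. Reactive capacity

Let $E=\mathbb R^d\setminus K$ and $\mathcal D[u]=\int_E|\nabla u|^2$. We define

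$$C_q=\inf_u\left\{\mathcal D[u]+q\int_\Gamma(1-u)^2\right\}. \tag{6}$$

The infimum is over smooth compactly supported functions on $\mathbb R^d$ or, equivalently, over their closure in the energy norm. The minimizer $\Psi_q$ is harmonic in $E$, vanishes at infinity, and obeys $\partial_n\Psi_q=q(1-\Psi_q)$ on $\Gamma$. Truncation shows that $0\le\Psi_q\le1$. Green's formula gives $C_q=\int_\Gamma\partial_n\Psi_q$, so that $DC_q$ is the steady-state trapping constant.

For $q=\infty$, the boundary term in Eq. (6) is replaced by the constraint $u|_\Gamma=1$. This gives the harmonic capacity $C=C_\infty$ and its potential $\Psi$.

Inserting $u=\alpha\Psi$ into Eq. (6) and optimizing over $\alpha$, we get

$$C_q\le\min_\alpha\left\{\alpha^2C+q|\Gamma|(1-\alpha)^2\right\}=C_q^{\rm app}. \tag{7}$$

This is the lower bound $L_q\ge L$. It holds for any shape and was obtained for flat patches in Ref. [10].

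### B. Expansion of a convex target

The upper bound in Eq. (4) rests on the following inequality, valid for any convex target and any test function $u$:

$$\left(\int_\Gamma u\right)^2\le\left(\frac{2(d-1)}{d}\,\frac{|\Gamma|^2}{C}-|K|\right)\mathcal D[u]=|\Gamma|\,L_+\,\mathcal D[u]. \tag{8}$$

We first assume that $\Gamma$ is smooth with positive principal curvatures, and denote their sum by $H$. Let $\Gamma$ move along its outward normal $\nu$ with speed $1/H$. Urbas [17] proved that the resulting surfaces $\Gamma_t$ remain smooth and uniformly convex for all $t\ge0$ and become asymptotically round. They foliate $E$, and we write $t(x)$ for the time at which the surface passes through $x$.

The logarithmic growth rate of the surface element is the speed multiplied by $H$, which equals one. Therefore

$$d\sigma_t=e^t\,d\sigma_0,\qquad |\nabla t|=H,\qquad dx=\frac{d\sigma_t\,dt}{H}. \tag{9}$$

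Let $V(t)$ be the volume enclosed by $\Gamma_t$, and let $M(t)=\int_{\Gamma_t}H$. We proceed in three steps.

*Transport of a uniform flux.* By Eq. (9),

$$\frac{d}{dt}\left(e^{-t}\int_{\Gamma_t}u\right)=e^{-t}\int_{\Gamma_t}\frac{\partial_\nu u}{H}.$$

As $u$ has compact support, integration over $t$ gives $\int_\Gamma u=-\int_Ee^{-t(x)}\partial_\nu u\,dx$. The Cauchy–Schwarz inequality and an integration by parts then yield

$$\left(\int_\Gamma u\right)^2\le\mathcal D[u]\int_0^\infty e^{-2t}V'(t)\,dt=\mathcal D[u]\left(2\int_0^\infty e^{-2t}V(t)\,dt-|K|\right). \tag{10}$$

There is no contribution from infinity, because the isoperimetric inequality gives $V(t)=O(e^{td/(d-1)})$ and $d/(d-1)<2$.

*Minkowski's inequality.* The set of points within distance $r$ of the body enclosed by $\Gamma_t$ has volume

$$V(t)+|\Gamma_t|\,r+\tfrac12M(t)\,r^2+O(r^3).$$

By the Brunn–Minkowski theorem, the $d$-th root of this volume is concave in $r$ [18]. At $r=0$, concavity means $V(t)M(t)\le\frac{d-1}{d}|\Gamma_t|^2$. Since $|\Gamma_t|=e^t|\Gamma|$, we obtain

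$$e^{-2t}V(t)\le\frac{d-1}{d}\,\frac{|\Gamma|^2}{M(t)}. \tag{11}$$

*Comparison with the capacity.* Following Refs. [14,15], consider a function $f(t(x))$. By Eq. (9), its energy is $\int_0^\infty f'(t)^2M(t)\,dt$. For $\tau>0$, take

$$f(t)=\frac{\int_t^\tau M^{-1}}{\int_0^\tau M^{-1}}\quad(t\le\tau),\qquad f(t)=0\quad(t>\tau).$$

This function equals one on $\Gamma$ and has energy $1/\int_0^\tau M^{-1}$, which is therefore at least $C$. Letting $\tau\to\infty$, we get

$$\int_0^\infty\frac{dt}{M(t)}\le\frac1C. \tag{12}$$

Substitution of Eqs. (11) and (12) into Eq. (10) proves Eq. (8) in the smooth case.

A general convex target, solid or flat, is a Hausdorff limit of smooth uniformly convex bodies $K_j\supset K$. Their surface measures converge weakly to that of $K$, with both faces counted in the flat case (Ref. [18], Secs. 3.4 and 4.2). The inclusion gives $C(K_j)\ge C$, $|K_j|\ge|K|$ and $\int_{\mathbb R^d\setminus K_j}|\nabla u|^2\le\mathcal D[u]$. Hence

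$$\left(\int_{\partial K_j}u\right)^2\le\left(\frac{2(d-1)}{d}\,\frac{|\partial K_j|^2}{C}-|K|\right)\mathcal D[u],$$

and Eq. (8) follows as $j\to\infty$.

### C. Effective trapping length

Let $m$ be the average of $u$ over $\Gamma$. Equation (8) and Jensen's inequality give

$$\mathcal D[u]+q\int_\Gamma(1-u)^2\ \ge\ |\Gamma|\left(\frac{m^2}{L_+}+q(1-m)^2\right)\ \ge\ \frac{q|\Gamma|}{1+qL_+}. \tag{13}$$

Taking the infimum over $u$, we find $L_q\le L_+$, which completes the proof of Eq. (4).

For a ball of radius $b$, one has $L=b/(d-2)$ and $|K|/|\Gamma|=b/d$, so that $L_+=L$. Conversely, equality in Eq. (7) means that $\Psi_q$ is a multiple of $\Psi$. Equality in Eq. (13) at $u=\Psi_q$ forces $\Psi_q$ to be constant on $\Gamma$, with the same conclusion. In both cases, the Robin condition implies that $\partial_n\Psi$ is constant on $\Gamma$. By a theorem of Mendez and Reichel [19], a convex body with a uniform equilibrium charge is a ball.

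The optimality of the factor $2(d-1)/d$ is proved in Sec. III A.

### D. Principal eigenvalue and mean first-reaction time

Combining Eqs. (3)–(5), we obtain for every small solid convex target and every reactivity

$$\frac1{q|\Gamma|}+\frac1C-cb\ \le\ \frac1{|\Omega|\lambda_1^{(q)}}-R_N\ \le\ \frac1{q|\Gamma|}+\frac{2(d-1)}{d\,C}-\frac{|K|}{|\Gamma|^2}+cb. \tag{14}$$

The same bounds hold for $DT_q/|\Omega|-R_N$. They need no information about the target beyond the capacity, area and volume that already enter Eq. (2).

Since $C_q^{\rm app}\le C\le(d-2)\sigma_db^{d-2}$, Result 2 also gives

$$\frac{\lambda_{\rm app}}{\lambda_1^{(q)}}=\frac{C_q^{\rm app}}{C_q}+O(b^{d-2}), \tag{15}$$

uniformly in shape and reactivity. For convex targets, Result 1 yields

$$0\le\frac{C_q^{\rm app}}{C_q}-1\le\left(\frac{d-2}{d}-\frac{|K|}{L|\Gamma|}\right)\frac{qL}{1+qL}. \tag{16}$$

The overestimate is thus less than $1/3$ in three dimensions, and Eq. (2) is within a factor of two in any dimension. On the other hand, if a nonspherical convex body is shrunk with $qL$ fixed, the ratio (15) tends to a limit strictly larger than one. In this regime, Eq. (2) is asymptotically exact only for balls.

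## III. TARGET ANISOTROPY

In this section, we use the dimensionless reactivity $s=qL$, for which

$$\frac{C_q^{\rm app}}{C}=\frac{s}{1+s},\qquad \frac{L_q}{L}=\frac{C}{C_q}-\frac1s. \tag{17}$$

### A. Thin cones and rhombi

Write $x=(y,z)\in\mathbb R^2\times\mathbb R^{d-2}$ and consider the convex targets

$$K_\varepsilon=\{|y|\le\varepsilon(1-|z|)\},\qquad F_\varepsilon=K_\varepsilon\cap\{y_2=0\}. \tag{18}$$

In three dimensions, these are a thin double cone and a thin flat rhombus. Let $\langle\cdot\rangle$ denote the average over the unit ball $Z\subset\mathbb R^{d-2}$, and set $Y(z)=(d-1)(1-|z|)$. Since $|z|$ has density $(d-2)r^{d-3}$ on $[0,1]$,

$$\langle Y\rangle=1,\qquad \langle Y^2\rangle=\frac{2(d-1)}{d}. \tag{19}$$

This is the extremal case of Berwald's moment inequality for concave functions [20].

In Appendix B, we prove that for both families and any fixed $s>0$,

$$\limsup_{\varepsilon\to0}\frac{C_q}{C}\le\phi_d(s):=\left\langle\frac{sY}{1+sY}\right\rangle. \tag{20}$$

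By Eq. (17), $\liminf_{\varepsilon\to0}L_q/L\ge1/\phi_d(s)-1/s$. As $\phi_d(s)=s-\langle Y^2\rangle s^2+O(s^3)$, the right-hand side tends to $2(d-1)/d$ when $s\to0$. This completes the proof of Result 1.

For a flat patch $P$ in three dimensions, Grebenkov and Maurette [10] showed that $L_q/L\le1+\mathcal E_{\max}$, with equality in the limit $q\to0$. In our normalization, their constant is given by

$$1+\mathcal E_{\max}=\frac{C}{4\pi|P|^2}\int_P\int_P\frac{dx\,dx'}{|x-x'|},$$

where $|P|$ is the area of one face. We conclude that

$$\sup_{P\ \rm convex}\mathcal E_{\max}=\frac13, \tag{21}$$

and that thin rhombi approach this value.

In three dimensions, $Y$ is uniform on $[0,2]$, so that

$$\phi_3(s)=1-\frac{\ln(1+2s)}{2s}. \tag{22}$$

At $s=2$, sufficiently thin cones therefore have $C_q^{\rm app}/C_q>1.115$.

### B. Ellipsoids

The volume term in Eq. (4) makes the bounds tight for moderately anisotropic targets. Consider the three-dimensional spheroids with semi-axes $0.1$ and $0.2$ studied in Ref. [7]. Their explicit volumes, areas and capacities give $(L,L_+)\approx(0.1300,0.1343)$ in the prolate case and $(0.1669,0.1742)$ in the oblate case. The overestimate in Eq. (16) is thus below 3.4% and 4.4%, respectively, for all reactivities.

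We now derive a bound for arbitrary ellipsoids that also becomes exact as $s\to\infty$. Let $\omega=\partial_n\Psi/C$ be the harmonic measure density on a smooth target. Integrating the classical Picone inequality $|\nabla u|^2\ge\nabla\Psi\cdot\nabla(u^2/\Psi)$ gives $\mathcal D[u]\ge C\int_\Gamma\omega u^2$. Pointwise minimization in Eq. (6) then yields

$$\frac{C_q}{C}\ge\int_\Gamma\frac{sX}{1+sX}\,\omega\,d\sigma,\qquad X=\frac1{|\Gamma|\,\omega}. \tag{23}$$

An ellipsoid is the image of the unit sphere under $\theta\mapsto Q\theta$, with $Q$ symmetric and positive definite. Its harmonic measure is the image of the uniform measure on the sphere [21], and its surface element is $\det Q\,|Q^{-1}\theta|\,d\theta$. Denoting spherical averages by a bar, we have $X=|Q^{-1}\theta|\big/\overline{|Q^{-1}\theta|}$.

Now $|Q^{-1}\theta|$ is proportional to the integral of $|(Q^{-1}\xi)\cdot\theta|$ over unit vectors $\xi$. Hence $X$ is a positive superposition of the functions $X_e=|e\cdot\theta|/\overline{|\theta_1|}$ with $|e|=1$. The weights sum to one, because $X$ and all $X_e$ have mean one. All $X_e$ have the same distribution, and the integrand in Eq. (23) is concave in $X$. Jensen's inequality therefore gives

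$$\frac{C_q}{C}\ge\overline{\left(\frac{sX_e}{1+sX_e}\right)}. \tag{24}$$

For $d=3$, $X_e$ is uniform on $[0,2]$, so the right-hand side is $\phi_3(s)$. The Cauchy–Schwarz inequality gives

$$\frac89=\Big(\overline{X_e^{1/2}}\Big)^2\le\overline{\left(\frac{X_e}{1+sX_e}\right)}\;\overline{(1+sX_e)}=\frac{1+s}{s}\,\phi_3(s).$$

Consequently, every three-dimensional ellipsoid satisfies

$$\frac89\,\frac{s}{1+s}\ \le\ 1-\frac{\ln(1+2s)}{2s}\ \le\ \frac{C_q}{C}\ \le\ \frac{s}{1+s}. \tag{25}$$

The overestimate is at most $1/8$, and it vanishes as $s\to0$ and as $s\to\infty$, uniformly in the aspect ratios.

### C. Rough targets

Chaigneau and Grebenkov asked how accurate Eq. (2) is when $L$ greatly exceeds the size of the target. We show that it can fail by an arbitrarily large factor, even for smooth star-shaped targets.

Fix $0<\delta<1/4$ and the pole $p=(0,\dots,0,1)$. Let $\zeta$ be a nonzero smooth function on the unit sphere, with $0\le\zeta\le1$ and support in $\{|\theta-p|<\delta\}$. Consider the target with radial function

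$$\rho(\theta)=1+\delta\,\zeta(\theta)\sin(k\theta_1).$$

It lies between the balls of radii $3/4$ and $5/4$, so that $C$ is bounded above and below. As $k\to\infty$, its area diverges, and thus $L\to\infty$.

The corrugated part of the surface lies in the ball of radius $2\delta$ centered at $p$, and the remaining part has area at most $\sigma_d$. We take $q=1/L$ and use the capacitary potential of this small ball as a test function in Eq. (6). This gives

$$C_q\le(d-2)\sigma_d(2\delta)^{d-2}+\frac{\sigma_d}{L},\qquad\text{whereas}\qquad C_q^{\rm app}=\frac C2. \tag{26}$$

Letting $k\to\infty$ and then $\delta\to0$, we get $C_q^{\rm app}/C_q\to\infty$. This ratio is unchanged when the target is shrunk at fixed $qL$. By Eq. (15), $\lambda_{\rm app}/\lambda_1^{(q)}$ is therefore unbounded too. The failure occurs because almost all the reactive area sits in a region that the particle rarely visits.

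## IV. DISCUSSION AND CONCLUSION

We determined the optimal bounds on the effective trapping length of a convex target relative to $L$. The lower bound is reached by balls. The upper bound, $2(d-1)/d$, is approached by thin cones, whose area is distributed unevenly along their long directions. Together with the uniform expansion (5), this turns the approximation of Ref. [7] into the two-sided estimate (14) for the principal eigenvalue and the global mean first-reaction time.

The results also identify the assumptions behind the approximation. Smallness of a star-shaped target is enough to reduce the problem to the reactive capacity. It does not make the harmonic measure uniform, and it does not by itself justify adding the two resistances. Convexity limits the resulting error, whereas star-shapedness does not.

One question is only partly answered. The constant $2(d-1)/d$ is optimal for $L_q/L$, but our examples approach it at small $qL$, where the diffusive term is a small part of the total resistance. We have not determined the largest relative error of the rate itself. In three dimensions, Eqs. (16) and (22) place the supremum of $C_q^{\rm app}/C_q-1$ over convex targets and reactivities between $0.115$ and $1/3$. Narrowing this gap would require an analogue of Eq. (25) for general convex bodies. Planar domains and multiple targets are not covered here.

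## APPENDIX A: SMALL-TARGET EXPANSION

Here we prove Result 2. Let $B_r$ be the ball of radius $r$ centered at the origin, and choose the unit of length so that $\overline{B_3}\subset W$. All constants below depend only on $W$ and the origin, and $b$ is sufficiently small. Fix a smooth cutoff $\eta$ equal to one on $B_1$ and supported in $B_2$, and set $\chi(x)=\eta(x/b)$.

It suffices to treat $q<\infty$. The constants do not depend on $q$, and $\lambda_1^{(q)}$, $T_q$ and $C_q$ converge monotonically to their Dirichlet values as $q\to\infty$. We denote by $\mathcal A$ the self-adjoint operator of problem (1), and by $(\cdot,\cdot)$ and $\|\cdot\|$ the scalar product and norm of $L^2(\Omega)$.

**Spectral gap.** For a function $g$ vanishing at large $r$, integration by parts gives

$$(d-2)\int_\rho^\infty g^2r^{d-3}dr=-g(\rho)^2\rho^{d-2}-2\int_\rho^\infty gg'\,r^{d-2}dr.$$

Dropping the boundary term and using the Cauchy–Schwarz inequality, we get Hardy's inequality

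$$\int_\rho^\infty g^2r^{d-3}dr\le\frac4{(d-2)^2}\int_\rho^\infty (g')^2r^{d-1}dr.$$

Let $f\in H^1(\Omega)$ have zero mean over the fixed connected domain $W\setminus\overline{B_1}$. Poincaré's inequality there gives $\int_{W\setminus B_1}f^2\le c\|\nabla f\|^2$. Applying Hardy's inequality to $\eta f$ along each ray $r>\rho(\theta)$, we obtain the same bound for $\int_{B_1\setminus K}f^2$.

The first nonzero Neumann eigenvalue of $\Omega$ is therefore at least some constant $c_0>0$. By the min-max principle,

$$\lambda_2^{(q)}\ge c_0. \tag{A1}$$

**Exterior solution.** Let $\psi=\Psi_q/C_q$. Then $0\le\psi\le1/C_q$, and $\partial_n\psi$ is nonnegative with unit integral over $\Gamma$. In particular, the mean of $\psi$ over any sphere of radius $r>b$ equals the value of $\Phi$ on that sphere. For $r=3b/2$, the exterior Poisson formula reads

$$\psi(x)=\frac{|x|^2-r^2}{\sigma_d\,r}\int_{|x'|=r}\frac{\psi(x')}{|x-x'|^d}\,d\sigma(x').$$

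Since $\psi\ge0$, it implies

$$\psi-\Phi=O(b|x|^{1-d})\qquad(|x|\ge2b). \tag{A2}$$

Interior estimates for harmonic functions then give $\nabla(\psi-\Phi)=O(b)$ for $1\le|x|\le2$.

Near the target, we use the function $\varphi=\Phi*\mathbf 1_{B_{2b}}$. It is radial and decreasing, with $-\Delta\varphi=\mathbf 1_{B_{2b}}$ and $\varphi(0)=2b^2/(d-2)$. Star-shapedness gives $x\cdot n\le0$ on $\Gamma$, and hence $\partial_n\varphi\ge0$. By Green's formula,

$$\int_{B_{2b}\setminus K}\psi=\int_\Gamma(\varphi\,\partial_n\psi-\psi\,\partial_n\varphi)\le\varphi(0)=O(b^2). \tag{A3}$$

**Trial function.** We set $U=U_0+v$, with

$$U_0=\frac1{C_q}+R_N,\qquad v=-G-\eta\,(\psi-\Phi)+\chi\,(h-R_N). \tag{A4}$$

As $C_q=O(b^{d-2})$, the constant $U_0$ is comparable to $1/C_q$, and $1/U_0=O(b^{d-2})$.

In $B_b\setminus K$, one has $U=(1-\Psi_q)/C_q$, while $U=U_0-G$ outside $B_2$. Thus $U$ satisfies both boundary conditions and belongs to the domain of $\mathcal A$. Write

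$$\mathcal AU=\frac1{|W|}+\Delta[\eta(\psi-\Phi)]-\Delta[\chi(h-R_N)]=:\frac1{|\Omega|}+w.$$

The function $h$ is smooth, and $h-R_N=O(b)$ in $B_{2b}$. Together with Eq. (A2), this gives $w=O(1/b)$ in $B_{2b}\setminus K$ and $w=O(b)$ elsewhere. Moreover, $\int_\Omega\mathcal AU=\int_\Gamma\partial_n\psi=1$. Hence

$$(1,w)=0,\qquad \|w\|^2=O(b^{d-2}+b^2)=O(b). \tag{A5}$$

Next, $v=-\psi+O(1)$ in $B_{2b}\setminus K$, and $v=-G+O(b|x|^{1-d})$ outside $B_{2b}$. Using Eq. (A3), $\int_WG=0$ and $\int_{B_{2b}}G=O(b^2)$, we find

$$(1,v)=O(b),\qquad (w,v)=O(b). \tag{A6}$$

To estimate $\|v\|^2$, we use $\psi^2\le\psi/C_q$ and Eq. (A3) inside $B_{2b}$, and $v=O(|x|^{2-d})$ outside. This gives

$$\|v\|^2=O(b^2/C_q)+O(b^{3-d})=O(bU_0). \tag{A7}$$

**Eigenvalue.** Equations (A5)–(A7) imply

$$(U,\mathcal AU)=U_0+O(b),\qquad \|U\|^2=|\Omega|U_0^2+O(bU_0).$$

The Rayleigh quotient $\mu=(U,\mathcal AU)/\|U\|^2$ therefore satisfies

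$$\frac1{|\Omega|\mu}=U_0+O(b). \tag{A8}$$

Since $\mu$ minimizes $\|(\mathcal A-\mu')U\|$ over real $\mu'$, the choice $\mu'=1/(|\Omega|U_0)$ gives

$$\|(\mathcal A-\mu)U\|^2\le\left\|w-\frac{v}{|\Omega|U_0}\right\|^2=O(b).$$

For small $b$, we have $\lambda_1^{(q)}\le\mu<c_0/2$. By Eq. (A1), the operator $(\mathcal A-\lambda_1^{(q)})(\mathcal A-c_0)$ is nonnegative. Evaluating its quadratic form at $U$ gives Temple's inequality [22]:

$$0\le\mu-\lambda_1^{(q)}\le\frac{\|(\mathcal A-\mu)U\|^2}{(c_0-\mu)\|U\|^2}=O(b/U_0^2).$$

As $\mu$ is comparable to $1/U_0$, it follows that $1/\lambda_1^{(q)}=1/\mu+O(b)$. With Eq. (A8), this proves the first estimate in Eq. (5).

**Mean first-reaction time.** One has $|\Omega|DT_q=(1,\mathcal A^{-1}1)$. The Cauchy–Schwarz inequality and the spectral theorem give

$$\frac{(1,U)^2}{(U,\mathcal AU)}\le|\Omega|DT_q\le\frac{|\Omega|}{\lambda_1^{(q)}}.$$

Both bounds equal $|\Omega|^2[U_0+O(b)]$, which proves the second estimate in Eq. (5).

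## APPENDIX B: CAPACITIES OF THIN CONES

Here we prove Eq. (20) for the targets (18). Let $\Lambda=\ln(1/\varepsilon)$.

**Harmonic capacity.** For any probability measure $\pi_0$ on the target, the energy principle [23] states that

$$\frac1C\le\iint\Phi(x-x')\,d\pi_0(x)\,d\pi_0(x').$$

Fix $0<\delta<1$ and let $\pi_0$ be uniform on the set $\{|y_1|\le\varepsilon\delta,\ y_2=0,\ |z|\le1-\delta\}$, which is contained in $F_\varepsilon\subset K_\varepsilon$. Using $(d-2)\sigma_d=2\pi\sigma_{d-2}$, we have for $0<|y|\le1$

$$\int_{|z|\le2}\Phi(y,z)\,dz=\frac1{2\pi}\int_0^2\frac{r^{d-3}\,dr}{(|y|^2+r^2)^{(d-2)/2}}\le\frac1{2\pi}\int_0^2\frac{dr}{\sqrt{|y|^2+r^2}}\le\frac1{2\pi}\ln\frac5{|y|}.$$

The average of $\ln(1/|y_1-y_1'|)$ over $y_1,y_1'\in[-\varepsilon\delta,\varepsilon\delta]$ is $\Lambda+\frac32-\ln(2\delta)$. Hence

$$\frac1C\le\frac{\Lambda+\frac32+\ln\frac{5}{2\delta}}{2\pi(1-\delta)^{d-2}|Z|}.$$

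Letting $\varepsilon\to0$ and then $\delta\to0$, we get

$$\liminf_{\varepsilon\to0}\Lambda C\ge2\pi|Z|. \tag{B1}$$

**Reactive capacity.** We use the test function $u(y,z)=\ell(|y|)\,g(z)$. Here $g=sY/(1+sY)$ on $Z$ and $g=0$ outside, while

$$\ell(r)=\begin{cases}1,&r\le\varepsilon,\\ \Lambda^{-1}\ln(1/r),&\varepsilon<r<1,\\ 0,&r\ge1.\end{cases}$$

The function $g$ is Lipschitz because $Y$ vanishes on $\partial Z$. Since $\int_{\mathbb R^2}|\nabla\ell|^2=2\pi/\Lambda$ and $\int_{\mathbb R^2}\ell^2=O(\Lambda^{-2})$,

$$\mathcal D[u]\le\frac{2\pi|Z|}{\Lambda}\langle g^2\rangle+O(\Lambda^{-2}).$$

On the target, $u=g(z)$. The surface area per unit volume $dz$ is $2\pi\varepsilon\sqrt{1+\varepsilon^2}\,(1-|z|)$ for $K_\varepsilon$ and $4\varepsilon(1-|z|)$ for $F_\varepsilon$. In both cases it is proportional to $Y$. Using $q|\Gamma|=sC$, we obtain

$$q\int_\Gamma(1-u)^2=sC\,\langle Y(1-g)^2\rangle.$$

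Inserting these expressions into Eq. (6), dividing by $C$ and using Eq. (B1), we conclude that

$$\limsup_{\varepsilon\to0}\frac{C_q}{C}\le\big\langle g^2+sY(1-g)^2\big\rangle=\left\langle\frac{sY}{1+sY}\right\rangle,$$

which is Eq. (20).
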